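\documentclass[aps,prd,onecolumn,secnumarabic,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}

\title{End states and cyclic solutions of non-minimally coupled scalar fields\\ in spatially curved FRW spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the past and future of all Friedmann-Robertson-Walker (FRW) solutions of a scalar field with curvature coupling $0<\xi<1/6$, between the two field values at which the equations degenerate. The potential is an arbitrary positive $C^2$ function and the spatial curvature has any sign. There are seven kinds of end state. Almost every flat or open solution either approaches de Sitter space or meets a singularity at finite scale factor. Closed solutions can also oscillate forever, and we prove that every positive potential admits a periodic closed universe, for every $\xi>0$. For an explicit family of potentials the eternally oscillating solutions fill a set with non-empty interior, so the generic dichotomy fails for positive curvature. For $0<\xi<1/6$, every positive potential also admits an open set of geodesically complete bouncing open universes. When the tracker parameter satisfies $\Gamma\ge1$, constant or not, a single de Sitter state attracts all expanding flat solutions.
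\end{abstract}

\maketitle

\section{Introduction}

A scalar field coupled to the Ricci scalar is a standard ingredient of models of inflation and dark energy. Since its potential is not known, one wants statements about the evolution that hold for all potentials.

Kerachian, Acquaviva and Lukes-Gerakopoulos \cite{KAL}, extending \cite{HS10}, treated a positive but otherwise unspecified potential in curved FRW spacetimes, mainly for $0<\xi<1/6$. They found de Sitter, radiation-like and Milne-like critical points and studied their linearizations. They also found de Sitter sinks for every constant tracker parameter $\Gamma>1$. Critical points and phase portraits for particular potentials are given in \cite{HS15,STV,SM,JT}. A list of critical points does not tell us whether a given solution approaches any of them.

Rigorous asymptotic results exist for minimally coupled fields and in the Einstein frame \cite{Foster,Rendall,Miritzis,FL,LS,LKM}, and recently for expanding solutions of induced gravity \cite{GF}. They mainly concern flat or expanding models. Moreover, the Einstein frame breaks down where the effective gravitational constant changes sign, and solutions of the present model pass regularly through that locus. Periodic closed universes have been studied for particular minimally coupled potentials \cite{Page,Schmidt,KKT}, and long-lived cyclic solutions were found numerically for plateau potentials \cite{MTT,MPTT}. Bounces caused by repulsive gravity are known for a conformally coupled quartic field \cite{AN}. We know of no earlier classification of all solutions for an arbitrary potential and curvature.

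We give such a classification here. Sec.~\ref{sec:sys} introduces variables that remain regular when the effective gravitational constant changes sign. Sec.~\ref{sec:ends} contains the complete list of end states, identifies the generic ones, and constructs non-singular solutions for every potential. Sec.~\ref{sec:spec} treats potentials with $\Gamma\ge1$, and then a family for which eternal oscillation is stable.

We start from the Lagrangian
\begin{equation}\label{L}
L=3(\dot a^2-k)aF-6\xi a^2\psi\dot a\dot\psi-\tfrac12a^3\dot\psi^2+a^3V(\psi),\qquad k\in\{-1,0,1\},
\end{equation}
and use the functions
\begin{equation}
F=1-\xi\psi^2,\qquad E=F+6\xi^2\psi^2,\qquad W=\frac{V}{F^2},\qquad G=FV_\psi+4\xi\psi V=F^3W_\psi .
\end{equation}
For $0<\xi<1/6$, the zeros of $F$ are $\pm\psi_c$ and those of $E$ are $\pm\psi_s$, where \cite{FM}
\[
\psi_c=\xi^{-1/2}<\psi_s=[\xi(1-6\xi)]^{-1/2}.
\]
With $H=\dot a/a$, the Friedmann equation, the Klein-Gordon equation and the trace of the gravitational equations are
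\begin{gather}
3F\left(H^2+k/a^2\right)=6\xi H\psi\dot\psi+\tfrac12\dot\psi^2+V,\label{fried}\\
\ddot\psi+3H\dot\psi+V_\psi+\xi\psi R=0,\label{kg}\\
R\equiv6\left(\dot H+2H^2+k/a^2\right)=\frac{4V-6\xi\psi V_\psi-(1-6\xi)\dot\psi^2}{E}.\label{trace}
\end{gather}
\emph{Unless stated otherwise, we assume only that $0<\xi<1/6$ and that $V$ is $C^2$ and positive on $[-\psi_s,\psi_s]$.} Its minimum there is denoted by $V_m$.

\section{The system in conformal variables}\label{sec:sys}

In terms of $u=\dot\psi+6\xi H\psi$, Eq.~\eqref{fried} reads
\begin{equation}\label{fried2}
3EH^2+3kF/a^2=\tfrac12u^2+V .
\end{equation}
The state space $M_k$ is the set of $(a,H,\psi,\dot\psi)$ that satisfy this constraint with $a>0$ and $|\psi|<\psi_s$. A \emph{solution} is a maximal solution in $M_k$, defined for $t_-<t<t_+$. For $k\ge0$, Eq.~\eqref{fried2} forces $E>0$, so nothing is left out. For $k=-1$ there is a further sector $|\psi|>\psi_s$ \cite{MF}, which we do not treat.

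A prime denotes the derivative with respect to conformal time, $d\eta=dt/a$, and $\eta_+$ corresponds to $t_+$. The letters $c$ and $K$ stand for positive constants that may depend on the solution and change from line to line. We define
\begin{equation}
y=a^2F,\qquad p=a^2\sqrt E\,\psi',\qquad w=a^4V,\qquad e=y'^2+4ky^2 .
\end{equation}
Using $y'=2a^3(HF-\xi\psi\dot\psi)$ in Eqs.~\eqref{fried}--\eqref{trace}, we find on all of $M_k$
\begin{gather}
y''+4ky=2w,\qquad e'=4wy',\label{yeq}\\
p'=-a^4G/\sqrt E,\label{peq}\\
e=\tfrac23p^2+\tfrac43yw,\label{con}\\
a''+ka=\tfrac16a^3R.\label{aeq}
\end{gather}

\subsection{The Einstein frame}

We call $F>0$ the \emph{inner region} and $F<0$ the \emph{outer region}. In both, put $A=\sqrt{|y|}$ and $h=A'/A=y'/(2y)$. Since $w=y^2W$,
\begin{equation}\label{heq}
h'=\frac13\left(yW-\frac{p^2}{y^2}\right),\qquad h^2+k=\frac{p^2}{6y^2}+\frac{yW}{3}.
\end{equation}
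In the inner region we also set $d\tau=A\,d\eta$ and $\chi=\int_0^\psi\sqrt E\,d\psi/F$. Then $A_\tau=h$ and
\begin{equation}\label{EF}
\frac{3(h^2+k)}{A^2}=\rho\equiv\tfrac12\chi_\tau^2+W,\qquad
h_\tau=\frac A3\left(W-\chi_\tau^2\right),\qquad
\chi_{\tau\tau}+\frac{3h}{A}\chi_\tau+W_\chi=0 .
\end{equation}
In particular $\rho_\tau=-3h\chi_\tau^2/A$. In this region $6\xi\le E\le1$ and $W\ge V_m$, and $W\to\infty$ as $|\psi|\to\psi_c$.

\subsection{General features of the system}

\paragraph{Symmetries.}
The equations are invariant under time reversal, so it suffices to classify futures. There are no equilibria in $M_k$: at an equilibrium, Eqs.~\eqref{yeq} and \eqref{con} would give both $w=2ky$ and $w=3ky$. Thus $M_k$ is a regular level set of the Hamiltonian of \eqref{L}. The flow preserves the Liouville volume and the restriction $\omega$ of the symplectic form $dp_a\wedge da+dp_\psi\wedge d\psi$, where
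\begin{equation}\label{mom}
p_a=3y'/a,\qquad p_\psi=-a^3u .
\end{equation}

\paragraph{Singularities.}
Two lemmas restrict the ways in which a solution can end.

\begin{lemma}\label{cont}
If $a$, $1/a$, $1/E$ and $p$ are bounded towards the future, then the solution stays in a compact subset of $M_k$, and $t_+=\eta_+=\infty$.
\end{lemma}
\begin{proof}
The hypotheses bound $\psi'$. They also bound $a''$, by \eqref{trace} and \eqref{aeq}. Bounds on $a$ and $a''$ give a bound on $a'$.
\end{proof}

\begin{lemma}\label{coll}
If $a$ decreases monotonically to zero while $1/E$ and $p$ are bounded, then $\liminf|p|=0$.
\end{lemma}
\begin{proof}
By \eqref{trace} and \eqref{aeq}, $a''\ge-Ka^{-3}$. Multiplying by $a'\le0$ and integrating gives $|a'|\le K/a$. Therefore
\[
\int a^{-2}d\eta\ge c\int |a'|\,a^{-1}d\eta=\infty .
\]
If $|p|\ge c$ eventually, then $\psi'=p/(a^2\sqrt E)$ makes $\psi$ unbounded, which is impossible.
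\end{proof}

\paragraph{Invariant subsets.}
By \eqref{trace}, there is a constant $R_m>0$ such that $R\le R_m$ wherever $F\ge0$. Put $a_0^2=3/R_m$ and $y_0=3/V_m$, and define the open set
\[
\mathcal E=\{y>0,\ y'>0\}\quad(k\le0),\qquad \mathcal E=\{y>y_0,\ y'>0\}\quad(k=1).
\]

\begin{lemma}\label{inv}
\begin{enumerate}
\item[(a)] $\mathcal E$ is forward invariant.
\item[(b)] The flow is transversal to $F=0$, and there $H\psi\dot\psi<0$. A solution crosses $F=0$ at most twice.
\item[(c)] In the inner region, if $k\le0$ or $a^2>y_0$, then $H$ and $y'$ are non-zero and have the same sign. In particular $H>0$ on $\mathcal E$.
\item[(d)] Let $k=1$. If $F\ge0$, $a\le a_0$ and $a'\le0$ at some time, then afterwards $a'<0$ and $a''\le-a/2$ for as long as $F\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $\mathcal E$ we have $y''=2y(yW-2k)>0$.

(b) Eq.~\eqref{fried} gives $H\psi\dot\psi<0$ on $F=0$. For $k\ge0$ it gives the same inequality on all of $F\le0$, so a solution that leaves the inner region cannot return. For $k\le0$, a solution that enters the inner region enters $\mathcal E$ and cannot leave.

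(c) We have
\[
2y\,\frac{a'}{a}=y'+\frac{2\xi\psi}{\sqrt E}\,p,\qquad \frac{4\xi^2\psi^2}{E}\le\frac23,\qquad y'^2-\frac23p^2=\frac43y(w-3ky).
\]
Under the stated conditions the last expression is positive.

(d) For $a\le a_0$, Eq.~\eqref{aeq} gives $a''\le-a+a^3R_m/6\le-a/2$.
\end{proof}

\section{End states and their interpretation}\label{sec:ends}

\begin{theorem}\label{T1}
As $t\to t_+$, every solution has exactly one of the seven behaviours in Table~\ref{tab}. After time reversal, the same holds as $t\to t_-$.
\end{theorem}

\begin{table}[h]
\caption{The end states. The letters $\ty B,\ty C,\ty D,\ty S$ follow the names of the special points in \cite{KAL}.}\label{tab}
\begin{tabular}{c|l|c|c|l}
type & meaning & $k$ & $t_+$ & behaviour as $t\to t_+$\\ \hline
$\ty B_+$ & de Sitter expansion & any & $\infty$ & $\psi\to\psi_*$, $|\psi_*|<\psi_c$, $G(\psi_*)=0$, $\dot\psi\to0$, $H\to\sqrt{V/(3F)}\,\big|_{\psi_*}$\\
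$\ty B_-$ & de Sitter contraction & $0$ & $\infty$ & as above, with $H\to-\sqrt{V/(3F)}\,\big|_{\psi_*}$\\
$\ty C$ & radiation-like crunch & any & finite & $a\sim c\,(t_+-t)^{1/2}$, $|\psi|\to\psi_c$, $\dot\psi\to0$\\
$\ty D$ & Milne-like end & $-1$ & finite & $a\to0$, $\dot a\to-1$, $\psi\to\psi_*$, $|\psi_*|<\psi_s$, $\dot\psi\to0$\\
$\ty S$ & singularity at finite $a$ & any & finite & $|\psi|\to\psi_s$, $a\to a_+\in(0,\infty)$, $p\to p_+\ne0$\\
$\ty X$ & grazing end & $-1$ & finite & $|\psi|\to\psi_s$, $a\to a_+\in[0,\infty)$, $p/a\to0$\\
$\ty P$ & perpetual oscillation & $1$ & $\infty$ & the solution stays in a compact subset of the inner region
\end{tabular}
\end{table}

The types are mutually exclusive. By Lemma~\ref{inv}(b), each solution eventually stays in one of the two regions. We prove the theorem in the next three subsections, working on a final time interval.

\subsection{De Sitter ends}

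The following lemma uses the usual energy argument for a potential with a positive lower bound, cf.\ \cite{Rendall,Miritzis}.

\begin{lemma}\label{dS}
A solution that eventually stays in the inner region with $y'>0$ has type $\ty B_+$. If instead $k=0$, $y'<0$ and $\rho$ is bounded, it has type $\ty B_-$.
\end{lemma}
\begin{proof}
In both cases $\rho$ is monotone and bounded, with limit $\rho_\infty\ge V_m$. Hence $\chi$, $\chi_\tau$, $1/F$ and $h/A$ are bounded, and the solution exists for all large $\tau$ and $t$.

In the first case $A\to\infty$. For $k\le0$ this follows from $h/A\ge\sqrt{V_m/3}$. For $k=1$, a bounded $A$ would give a compact limit set on which $A$ is constant. There \eqref{EF} would give $\chi_\tau^2=W\ge V_m$, which is incompatible with bounded $\chi$. So in both cases $h/A\to\pm\sqrt{\rho_\infty/3}\neq0$.

It follows that $\int\chi_\tau^2\,d\tau<\infty$. Both $\chi_\tau$ and $\chi_{\tau\tau}$ are uniformly continuous, so $\chi_\tau\to0$, then $\chi_{\tau\tau}\to0$, and hence $W_\chi\to0$. The limit points of $\chi$ therefore form an interval on which $W_\chi=0$. If it had positive length, $\chi$ would cross its middle third infinitely often. During a crossing $d\chi_\tau/d\chi=-3h/A$, so $\chi_\tau$ would change by at least a fixed amount, contradicting $\chi_\tau\to0$. Thus $\chi$ converges. The limit of $H$ follows from $H=\sqrt F\,h/A+\xi\psi\dot\psi/F$.
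\end{proof}

In particular, a solution has type $\ty B_+$ if and only if it enters $\mathcal E$.

\subsection{The other ends in the inner region}\label{sec:in}

Consider a solution that stays in the inner region and is not of type $\ty B_+$. We first show that $y$, $y'$ and $p$ are bounded, and that either the type is $\ty P$ or $a$ eventually decreases to zero.

\paragraph{Non-positive curvature.}
Lemmas~\ref{inv}(c) and \ref{dS} give $y'<0$ and $H<0$. So $y$ and $e$ decrease, and \eqref{con} bounds $p$ and $y'$. Eq.~\eqref{fried2} gives
\begin{equation}\label{Hm}
H\le-H_m,\qquad H_m=\sqrt{V_m/3}.
\end{equation}
If $a$ had a positive limit, Lemma~\ref{cont} would give $t_+=\infty$, contradicting \eqref{Hm}. Hence $a$ decreases to zero.

\paragraph{Positive curvature.}
The solution avoids $\mathcal E$, so $y$ is bounded. By Lemma~\ref{dS}, every maximal interval on which $y'>0$ ends at a zero of $y'$, where $e=4y^2$. Since $e$ increases only on such intervals, $e$ is bounded. So are $y'$ and $p$.

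If $a^2>y_0$ and $H>0$ held at some time, Lemma~\ref{inv}(c) would keep $H$ and $y'$ positive forever, giving type $\ty B_+$. Hence $a$ is bounded.

If $\inf a>0$, Lemma~\ref{cont} confines the solution to a compact set. Its limit set is invariant and lies in $F\ge0$. By transversality it lies in $F>0$, so the type is $\ty P$. If $\inf a=0$, Lemma~\ref{inv}(d) applies from some time on. Then $a$ is concave and decreases to zero, and $\eta_+<\infty$.

\paragraph{Collapse.}
Now let $a$ decrease to zero, for any $k$. Then $\int w\,d\eta<\infty$. For $k=1$ this holds because $\eta_+<\infty$, and for $k\le0$ because $y''\ge2w$ and $y'$ is bounded. By \eqref{peq}, $p$ converges, and by Lemma~\ref{coll} its limit is zero. Since $a$ decreases,
\begin{equation}\label{tail}
|p|\le K\int_\eta^{\eta_+}a^4\,d\eta,\qquad |\psi'|\le K\int_\eta^{\eta_+}a^2\,d\eta .
\end{equation}

Suppose that $\eta_+<\infty$, and put $\sigma=\eta_+-\eta$. Then $\psi'$ is bounded, so $a''/a$ is bounded by \eqref{trace} and \eqref{aeq}. Hence $a'$ has a limit, which is non-zero by uniqueness for linear equations. Thus $a\sim c\sigma$ and $p=O(\sigma^5)$. Eq.~\eqref{con} gives $y'\to0$. Then \eqref{yeq} gives $y=O(\sigma^6)$, so that $F=O(\sigma^4)$. Since $t_+-t\sim c\sigma^2/2$, the type is $\ty C$.

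Suppose that $\eta_+=\infty$, so that $k\le0$. Eq.~\eqref{Hm} says $a'\le-H_ma^2$, whence $\int_\eta^\infty a^2d\eta\le a/H_m$. By \eqref{tail}, $\dot\psi$ is bounded, and so is $R$.
\begin{itemize}
\item Let $k=-1$. Then $a''=(1+O(a^2))a$ with an integrable error. Levinson's theorem \cite{CL} gives a basis of solutions of this linear equation that behave like $\exp(\pm\eta)$, together with their first derivatives. As $a\to0$, we obtain $a\sim c\exp(-\eta)$ and $\dot a=a'/a\to-1$. By \eqref{tail}, $\psi'=O(a^2)$. The type is $\ty D$.
\item Let $k=0$. Then $\dot H=-2H^2+O(1)$. If $H$ were unbounded, eventually $\dot H\le-\frac32H^2$ and so $|H|\ge ca^{-3/2}$. This would make $\eta_+-\eta=\int_0^a da/(a^2|H|)$ finite. Thus $H$ is bounded and $t_+=\infty$. The triple $(\psi,\dot\psi,H)$ obeys an autonomous system and stays in a compact set. By transversality its limit set lies in $F>0$. Hence $\rho$ is bounded, and the type is $\ty B_-$ by Lemma~\ref{dS}.
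\end{itemize}

\subsection{Ends in the outer region}\label{sec:out}

Reflecting $\psi$ and the potential if necessary, we may assume $\psi_c<\psi<\psi_s$. Put $Y=-y>0$. In this region $|F|$ is bounded above and $W$ is bounded below by a positive constant.

\paragraph{The scale factor is bounded.}
Eq.~\eqref{fried} can be written as
\[
-6\xi H\psi\dot\psi=3|F|\left(H^2+k/a^2\right)+\tfrac12\dot\psi^2+V .
\]
The right side is at least $V_m/2$ when $a$ exceeds some $a_1$. If $a$ were unbounded, we would have $a>a_1$ and $H>0$ at some time. From then on $H>0$ and $\dot\psi<0$. So $E$ would be bounded below, $R$ bounded above, and $H$ bounded above by \eqref{trace}. The displayed equation would then give $\dot\psi\le-c$, so $t_+<\infty$. But $a$ cannot diverge in finite time while $H$ is bounded.

By \eqref{heq}, $h$ decreases strictly. Hence $Y$ is eventually monotone and has a finite limit $Y_+$. Since $w$ is bounded and $e'=4wy'$, the function $e$ converges. Therefore $y'$ converges and $p$ is bounded.

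\paragraph{The case $Y_+>0$.}
Here $h$ is bounded and $h'\le-c$, so $\eta_+$ and $t_+$ are finite. Also $a^2=Y/|F|$ is bounded below, so $\sqrt E\,\psi'=p/a^2$ is bounded and $\psi$ converges. Then $a$ has a positive limit, and $p$ has a limit $p_+$ by \eqref{con}. Lemma~\ref{cont} forces $\psi\to\psi_s$.

If $p_+\ne0$, the type is $\ty S$. If $p_+=0$, the limit of $e$ is negative by \eqref{con}. This requires $k=-1$, and the type is $\ty X$.

\paragraph{The case $Y_+=0$.}
Now $Y'<0$ eventually. Write $Y'\to-\beta$, so that $p^2\to\frac32\beta^2$.

Suppose that $\beta>0$. Then $\eta_+<\infty$ and $Y\sim\beta(\eta_+-\eta)$. Thus $\sqrt E\,\psi'/|F|=p/Y$ has a fixed sign and is not integrable, which forces $\psi\to\psi_c$. Since $|p|\ge c$ and $\xi<1/6$, Eqs.~\eqref{trace} and \eqref{aeq} give $a''<0$ whenever $a$ is small. So either $\inf a>0$ or $a$ eventually decreases to zero. The first possibility contradicts Lemma~\ref{cont}, and the second contradicts Lemma~\ref{coll}.

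Hence $\beta=0$. Then $e$ increases to zero, so $e<0$. It follows that
\begin{equation}\label{neg}
k=-1,\qquad -1<h<0,\qquad p^2<2Yw .
\end{equation}
Since $Y\to0$ with $h$ bounded, $\eta_+=\infty$. By the first equation in \eqref{heq}, $YW$ and $p^2/Y^2$ are integrable. By the second, so is $1+h$. Thus $h\to-1$ and $Y\sim c\exp(-2\eta)$.

The last inequality in \eqref{neg} reads $E\psi'^2<2YV$, so $\psi$ has a limit $\psi_*$. If $\psi_*=\psi_c$, the same inequality gives $|F|=O(\exp(-\eta))$. Then $YW\ge c$, contradicting integrability. Therefore $\psi_*>\psi_c$, $a\sim c\exp(-\eta)$, $t_+<\infty$ and $p=O(a^3)$.

If $\psi_*=\psi_s$, the type is $\ty X$. Otherwise \eqref{peq} gives $p=O(a^4)$. Then $\dot\psi\to0$ and $\dot a=h+\xi\psi\psi'/F\to-1$, and the type is $\ty D$. This completes the proof of Theorem~\ref{T1}. \qed

\medskip
At an end of type $\ty S$, the product $\sqrt E\,\dot\psi$ has a non-zero limit and $y'$ is bounded. Integrating, and using \eqref{trace} and the formula for $y'$, we obtain
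\begin{equation}\label{rates}
\psi_s-|\psi|\sim c\,(t_+-t)^{2/3},\qquad H\sim-c\,(t_+-t)^{-1/3},\qquad R\sim-c\,(t_+-t)^{-4/3}.
\end{equation}

\subsection{Generic ends}

\begin{theorem}\label{T2}
For each $k$, the initial data of type $\ty B_+$ and those of type $\ty S$ form non-empty open subsets of $M_k$. The data of types $\ty B_-$, $\ty C$, $\ty D$ and $\ty X$ have measure zero. Moreover:
\begin{enumerate}
\item[(a)] for $k\le0$, on an open set of full measure each of the two ends has type $\ty B_+$ or $\ty S$;
\item[(b)] for $k=1$, almost every solution either has each end of type $\ty B_+$ or $\ty S$, or stays in a compact subset of the inner region for all $t\in\mathbb R$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Openness.} Type $\ty B_+$ means entering the non-empty open set $\mathcal E$. Near an end of type $\ty S$ we use $\psi$ as the independent variable:
\[
\frac{dy}{d\psi}=\frac{a^2\sqrt E\,y'}{p},\qquad
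\frac{dy'}{d\psi}=\frac{a^2\sqrt E\,(2w-4ky)}{p},\qquad
\frac{dp}{d\psi}=-\frac{a^6G}{p},\qquad a^2=\frac yF .
\]
The right sides are continuous up to $|\psi|=\psi_s$, and smooth in $(y,y',p)$ for $y<0$ and $p\ne0$. Continuous dependence gives openness. The system conserves $e-\frac23p^2-\frac43yw$. Integrating it backwards from data at $\psi_s$ that satisfy \eqref{con} with $p>0$ therefore gives solutions of type $\ty S$.

\emph{A criterion for measure zero.} We use the area $\int|\omega|$, as in \cite{GHS}. Let $Z$ be an invariant Borel set whose orbits eventually leave every compact set. Suppose that for each $\delta>0$ there are surfaces $\Sigma_n\subset M_k$ of area at most $\delta$, such that each orbit in $Z$ meets $\Sigma_n$ for all large $n$. We claim that $Z$ is null.

Take a compact transversal disc $\Delta$, and let $\Delta_Z$ consist of the last visits to $\Delta$ of orbits in $Z$. It contains at most one point of each orbit. Transport along orbits preserves $\omega$, so the points of $\Delta_Z$ whose orbits meet $\Sigma_n$ have area at most $\delta$. By Fatou's lemma, $\Delta_Z$ has area at most $\delta$, hence zero. Countably many discs meet all orbits, which proves the claim.

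\emph{Types $\ty B_-$, $\ty C$, $\ty D$.} In these cases we showed that $a\to0$, that $H<0$ eventually, and that $\dot\psi\to0$ and $a^3H\to0$. Hence $p_\psi\to0$. Take
\[
\Sigma_n=\{a=1/n,\ H<0,\ |p_\psi|<\delta/(4\psi_s)\}.
\]
By \eqref{fried2}, $(\psi,p_\psi)$ are coordinates on $\Sigma_n$. There $\omega=dp_\psi\wedge d\psi$, so the area is at most $\delta$.

\emph{Type $\ty X$.} Say $\psi\to\psi_s$. In the outer region with $k=-1$, Eq.~\eqref{con} becomes
\[
A'^2-A^2+\tfrac13A^4W=p^2/(6A^2).
\]
The right side tends to zero and $A$ is bounded. So $(A,A')$ approaches the compact curve $A'^2=A^2-\frac13A^4W(\psi_s)$, $A\ge0$. Let $N$ be an open neighbourhood of this curve of Euclidean area at most $\delta/12$, and take
\[
\Sigma_n=\{\psi=\psi_s-1/n,\ (A,A')\in N\}.
\]
By \eqref{mom}, $|\omega|=6|dA\wedge dA'|$ on $\Sigma_n$. The projection to $N$ is at most two-to-one, so the area is at most $\delta$.

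Theorem~\ref{T1} now gives (a). For (b) we add Schwarzschild's capture argument. Given a compact subset of the inner region, let $Q$ be the set of points whose forward orbits stay in it. The images of $Q$ under the forward flow are nested and have the same finite Liouville volume. Almost every point of $Q$ thus lies in all of them, so its backward orbit also stays in $Q$. Exhausting the inner region by compact sets proves (b).
\end{proof}

The exceptional types $\ty B_-$, $\ty D$ and $\ty C$ occur for every potential. The first two are realized by the flat and open slicings of de Sitter space at a minimum of $W$.

To obtain $\ty C$ for any $k$, take initial data with $a=a_0$, $\psi\in[-\psi_c,\psi_c]$ and a fixed $u$, so large that the negative root of \eqref{fried2} has $\dot a<-2$. This inequality persists while $F\ge0$, because $a\ddot a=a^2R/6-\dot a^2-k<0$. Leaving the inner region first through $\psi_c$, or first through $-\psi_c$, are disjoint open conditions on the initial $\psi$. By Lemma~\ref{inv}(b) they hold at the respective endpoints. So some solution never leaves, and by Theorem~\ref{T1} it has type $\ty C$.

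We make no claim that $\ty X$ occurs for every potential. Type $\ty P$ always does, as we show next.

\subsection{Non-singular solutions for every potential}

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] For $k=1$ there is a non-constant periodic solution in the inner region. This holds for every $\xi>0$ and every $V$ that is $C^2$ and positive on $[-\psi_c,\psi_c]$.
\item[(b)] For $k=-1$ there is a non-empty open set of geodesically complete solutions that contract from de Sitter space, bounce, and expand to de Sitter space.
\end{enumerate}
\end{theorem}

We use initial data with $H=\dot\psi=0$, as is customary in the search for periodic closed universes \cite{Page,KKT}.

\begin{proof}
(a) First let $\xi<1/6$. Since $G(-\psi_c)<0<G(\psi_c)$, the function $G$ has a largest zero $\psi_m$ in $(-\psi_c,\psi_c)$. For $x\in[\psi_m,\psi_c)$ consider the solution with
\[
\psi(0)=x,\qquad \dot\psi(0)=H(0)=0,\qquad a(0)^2=3F(x)/V(x).
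\]
It is even in $t$. If $\dot\psi$ and $H$ vanish together again at $t_1>0$, it is also even about $t_1$, and so has period $2t_1$. Suppose that, for every $x>\psi_m$, this does not happen in the inner region.

For $x>\psi_m$ we have $p'(0)<0$. Follow the solution for as long as $p<0$ and $F>0$. There are three possibilities.
\begin{enumerate}
\item[(i)] $p$ vanishes at a first time $t_1>0$, with $F>0$. This zero is simple: otherwise $p=G=0$ at $t_1$, and $\psi$ would be constant by uniqueness. By assumption $H(t_1)\ne0$.
\item[(ii)] The solution reaches $F=0$, transversally and with $p<0$.
\item[(iii)] Neither happens. Then the type is $\ty B_+$ or $\ty C$. Indeed, for type $\ty P$ the monotonicity of $\psi$ would give a compact limit set of solutions with constant $\psi$. Such solutions are de Sitter spaces, which are unbounded.
\end{enumerate}
Call $x$ \emph{positive} in case (i) with $H(t_1)>0$, and in case (iii) with type $\ty B_+$. Call it \emph{negative} otherwise.

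Both classes are open. In cases (i) and (ii) this follows from transversality, together with $p'(0)<0$. In case (iii) there is a time $T$ at which the solution lies in $\mathcal E$ (type $\ty B_+$) or in $\{a<a_0,\ H<0\}$ (type $\ty C$). For nearby $x$ the same is true, with $p<0$ and $F>0$ on $(0,T]$. By Lemma~\ref{inv}, nearby solutions of the first kind stay in the inner region with $H>0$, and are positive. Those of the second kind keep $H<0$ while they remain in the inner region, and are negative.

Both classes are non-empty. For $x$ near $\psi_c$ we have $a(0)<a_0$, so $x$ is negative by Lemma~\ref{inv}(d). For $x=\psi_m$ the solution is $a=H_*^{-1}\cosh(H_*t)$, with $H_*^2=V(\psi_m)/(3F(\psi_m))$. It has $\dot H(0)>0$, it has $H>0$ for $t>0$, and it enters $\mathcal E$. These properties persist for $x$ near $\psi_m$, so such $x$ are positive. This contradicts the connectedness of $(\psi_m,\psi_c)$.

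Now let $\xi>0$ be arbitrary. The function $d\chi/d\psi=\sqrt E/F$ has simple poles at $\pm\psi_c$ with residues $\mp\sqrt{3/2}$, whatever the value of $\xi$. Hence $\tanh(\chi/\sqrt6)$ extends to an analytic diffeomorphism from $[-\psi_c,\psi_c]$ to $[-1,1]$. Choose $\tilde\xi\in(0,1/6)$ and identify field values of the two models that have the same $\chi$. This is a diffeomorphism of closed intervals, so $\tilde F/F$ is analytic and positive up to the endpoints. Thus $\tilde V=(\tilde F/F)^2V$ is $C^2$ and positive, and extends as such to $[-\tilde\psi_s,\tilde\psi_s]$. Both models have the same equations \eqref{EF}, so the periodic solution carries over.

(b) Choose $x\in(\psi_c,\psi_s)$ with $G>0$ on $[\psi_c,x]$. Start from $\psi=x$, $\dot\psi=H=0$ and $a^2=3|F(x)|/V(x)$. By \eqref{peq}, $p$ is negative and decreasing for $t>0$ while $F<0$. This rules out all the ends found in Sec.~\ref{sec:out}, since each has $\psi\to\psi_s$ or $p\to0$. So the solution enters the inner region, hence $\mathcal E$, and has type $\ty B_+$. It is even in $t$, so its past has the same type. Both properties are open. Finally, an FRW metric with complete spatial slices, $t\in\mathbb R$ and $\inf a>0$ is geodesically complete.
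\end{proof}

\section{Specific potential cases}\label{sec:spec}

\subsection{$\Gamma\ge1$: a global attractor}

We read the condition $\Gamma\equiv VV_{\psi\psi}/V_\psi^2\ge1$ as $VV_{\psi\psi}\ge V_\psi^2$. To include inverse powers, we allow $V$ to have poles.

\begin{theorem}\label{T4}
Let $V$ be positive and $C^2$, with $\Gamma\ge1$, on an open interval $\mathcal J\subset(-\psi_c,\psi_c)$ at both ends of which $W\to\infty$. Then $W$ has exactly one critical point $\psi_*\in\mathcal J$. A solution converges to the expanding de Sitter state at $\psi_*$ if, at some time, $\psi\in\mathcal J$ and
\[
H>0\quad(k\le0),\qquad\text{or}\qquad y'>0,\ \ y>3/W(\psi_*)\quad(k=1).
\]
If $V$ is $C^2$ and positive on $[-\psi_s,\psi_s]$ and $\mathcal J=(-\psi_c,\psi_c)$, then every expanding flat solution converges to this state, including those that start with $F\le0$.
\end{theorem}
\begin{proof}
We have
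\[
(\ln W)_{\psi\psi}=(\ln V)_{\psi\psi}+4\xi(1+\xi\psi^2)/F^2>0,
\]
so the minimum of $W$ is its only critical point. The stated conditions imply $y'>0$ and $y''>0$, and so they persist. The proof of Lemma~\ref{dS} uses only that $W$ has a positive minimum and diverges at the ends of the interval, so it applies on $\mathcal J$. For the last assertion, $H$ cannot vanish when $k=0$, by \eqref{fried2}. The only flat end in Theorem~\ref{T1} compatible with $H>0$ is $\ty B_+$; for $\ty S$ see \eqref{rates}.
\end{proof}

For constant $\Gamma>1$ the potential is $V=V_0|\psi-\psi_0|^{-n}$ with $n=1/(\Gamma-1)$. The theorem applies to each component of $(-\psi_c,\psi_c)\setminus\{\psi_0\}$. The attractor is the unique root in that component of
\[
(n+4)\xi\psi^2-4\xi\psi_0\psi-n=0 .
\]
These are the local sinks found in \cite{KAL}.

Without a convexity assumption, an expanding de Sitter point need not be a sink. Linearizing \eqref{EF} gives
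\[
\delta\chi_{\tau\tau}+\sqrt{3W}\,\delta\chi_\tau+W_{\chi\chi}\,\delta\chi=0,
\]
so a non-degenerate maximum of $W$ is a saddle, as is known from \cite{STV}. An example is $\psi=0$ for $V=\exp(-\mu\psi^2)$ with $\mu>2\xi$. The label ``sink'' in Table~I of \cite{KAL} therefore needs a condition on the potential.

\subsection{A narrow well: stable eternal oscillation}

The next result shows that the second alternative in Theorem~\ref{T2}(b) cannot be removed. The mechanism is the feedback described for numerical solutions in \cite{MTT,MPTT}. The proof follows Arnold's approach to perpetual adiabatic invariance \cite{Arnold}.

\begin{theorem}\label{T5}
Let $k=1$, fix any $\xi\ge0$, and let
\[
V(\psi)=1-b^2\,\mathrm{sech}^2(\psi/\epsilon),\qquad b=17/18 .
\]
For all sufficiently small $\epsilon>0$, there is a non-empty open set of solutions that stay in a compact subset of the inner region for all $t\in\mathbb R$.
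\end{theorem}

We use Moser's small twist theorem \cite{Moser} in the following form. Let $\nu(J)$ be smooth with $d\nu/dJ\ne0$ on a compact interval. Then there are an integer $r$ and a number $\delta>0$, independent of $\epsilon\in(0,1]$, with the following property. Suppose that the annulus map
\begin{equation}\label{twist}
(\theta,J)\mapsto\big(\theta+\epsilon[\nu(J)+f_1(\theta,J)],\ J+\epsilon f_2(\theta,J)\big)
\end{equation}
satisfies $\|f_1\|_{C^r}+\|f_2\|_{C^r}<\delta$, and that every simple closed curve going around the annulus meets its image. Then the map has an invariant simple closed curve going around the annulus.

\begin{proof}
\emph{The return map.} Put $q=\chi/\epsilon$, $s=\tau/\epsilon$ and $v=\chi_\tau$. Since $\psi=\chi+O(\chi^3)$, the potential $W$ becomes a function $U_\epsilon(q)$ that is analytic in $(q,\epsilon)$ for bounded $q$ and small $\epsilon$, with $U_0=1-b^2\mathrm{sech}^2q$. Eqs.~\eqref{EF} become
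\[
q_s=v,\qquad v_s=-\partial_qU_\epsilon-\frac{3\epsilon hv}{A},\qquad A_s=\epsilon h,\qquad h_s=\frac{\epsilon A}{3}\left(U_\epsilon-v^2\right),
\]
with $\frac12v^2+U_\epsilon=\rho=3(1+h^2)/A^2$.

We use $(A,h)$ as coordinates on the section $q=0$, $v>0$, and restrict to the domain $\mathcal D=\{1-b^2<\rho<1\}$. At $\epsilon=0$, both $A$ and $h$ are constant and $q$ is periodic. Its action and period are
\[
j(\rho)=\oint v\,dq=2\sqrt2\,\pi\left(b-\sqrt{1-\rho}\right),\qquad T=dj/d\rho .
\]
On compact subsets of $\mathcal D$, the return map is therefore analytic in $(A,h,\epsilon)$ for small $\epsilon$, and is the identity at $\epsilon=0$. It preserves $\omega$, which on the section is $\pm6A\,dA\wedge dh$.

Since $\oint(U_0-v^2)\,ds=\rho T-\frac32j$, the increments over one return are
\begin{equation}\label{avg}
\Delta A=\epsilon hT+O(\epsilon^2)=\frac{\epsilon}{6A}\frac{\partial I}{\partial h}+O(\epsilon^2),\qquad
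\Delta h=\epsilon A\left(\frac{\rho T}3-\frac j2\right)+O(\epsilon^2)=-\frac{\epsilon}{6A}\frac{\partial I}{\partial A}+O(\epsilon^2),
\end{equation}
where $I(A,h)=A^3j(\rho)$. By analyticity, the error estimates hold in every $C^r$ norm.

\emph{The averaged flow.} In terms of $z=\sqrt{1-\rho}\in(0,b)$, the function $I$ is a positive constant times
\[
(1+h^2)^{3/2}g(z),\qquad g(z)=\frac{b-z}{(1-z^2)^{3/2}},\qquad
\frac{dg}{dz}=-\frac{2\left(z-\frac23\right)\left(z-\frac34\right)}{(1-z^2)^{5/2}} .
\]
So $I$ has a non-degenerate minimum at $(z,h)=(\frac23,0)$, a non-degenerate saddle at $(\frac34,0)$, and no other critical point. Moreover
\[
g(0)=\frac{17}{18}>\frac{16}{9\sqrt7}=g\left(\tfrac34\right).
\]
Hence the level set through the saddle contains a loop in $\mathcal D$ that encloses the minimum. Inside the loop, all other level curves are closed.

The period of the averaged flow in \eqref{avg} diverges as these curves approach the loop, so it is not constant. We can therefore choose an annulus of closed level curves, with action-angle coordinates $(J,\theta)$, on which the frequency satisfies $d\nu/dJ\ne0$.

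\emph{Confinement.} On this annulus the return map has the form \eqref{twist}, with $f_1,f_2=O(\epsilon)$ in $C^r$. On the whole disc bounded by the loop, it is an area-preserving embedding close to the identity. Every simple closed curve going around the annulus thus meets its image, since both curves enclose the minimum and bound the same area.

For small $\epsilon$, Moser's theorem gives an invariant closed curve. The open disc inside it is mapped onto itself. The solutions through this disc form an open set, and they remain in a fixed compact subset of the inner region in both time directions.
\end{proof}

\subsection{Physical interpretation}

The generic singularity of the model is $\ty S$. By \eqref{rates} the curvature diverges there, but the scale factor has a positive limit. This agrees with the local analysis in \cite{HS10}, and corrects the reading of these points in Sec.~4 of \cite{KAL} as limits with $a\to0$. By Theorem~\ref{T2}, solutions in which $a$ tends to zero have measure zero, whatever the potential and curvature.

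The critical points of \cite{KAL} correspond to the types $\ty B_\pm$, $\ty C$ and $\ty D$. Type $\ty P$ corresponds to no critical point, yet it is present for every potential.

All stability statements here refer to perturbations within the FRW class. The bouncing open universes of Theorem~\ref{T3}(b) cross $F=0$, where anisotropies generically diverge \cite{Starobinsky,ABGS}. The cyclic universes of Theorems~\ref{T3}(a) and \ref{T5} stay away from that locus, and have a positive, bounded effective gravitational constant.

\section{Conclusions}

For $0<\xi<1/6$ and an arbitrary positive $C^2$ potential, we have determined how every FRW solution with $|\psi|<\psi_s$ can begin and end.
\begin{itemize}
\item The seven end states of Table~\ref{tab} are exhaustive. All of them, except possibly the grazing end, occur for every potential.
\item For flat and open models, de Sitter asymptotics and the singularity at finite scale factor account for an open set of full measure. Open models always include an open set of complete bouncing solutions.
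\item Closed models always contain a periodic solution, and this holds for every $\xi>0$. For suitable potentials the eternally oscillating solutions have non-empty interior.
\item For $\Gamma\ge1$ the de Sitter state is unique in each interval between poles of $W$. It attracts every expanding flat or open solution in that interval of the inner region.
\end{itemize}
The classification does not cover potentials with zeros or poles, additional matter, couplings outside $(0,1/6)$, or the sector $|\psi|>\psi_s$ of open models. We also leave open which potentials have a set of eternally oscillating solutions of positive measure.

\end{document}
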